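# A short proof of the classification of components of the space of $d$-pleated surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maloni, Martone, Mazzoli and Zhang determined the diffeomorphism type of the space of $d$-pleated surfaces. They also showed that it has exactly one component in each component of the $\mathrm{PGL}_d(\mathbb C)$ character variety. We give a short proof of both theorems from the same starting point. The integer matrix of switch equations of a train track has cokernel $\mathbb Z/d$, and one product of four matrices at each switch identifies the resulting invariant with the obstruction to lifting to $\mathrm{SL}_d(\mathbb C)$.

## 1. Introduction

Let $S$ be a closed oriented hyperbolic surface of genus $g$ with fundamental group $\Gamma$, and let $\lambda$ be a maximal geodesic lamination on $S$. Fix $d\ge2$ and put
$$n=(d^2-1)(2g-2).$$
Let $\mathfrak X$ be the space of conjugacy classes of representations $\Gamma\to\mathrm{PGL}_d(\mathbb C)$. Let $\mathfrak R\subset\mathfrak X$ be the open subset of $d$-pleated surfaces with pleating locus $\lambda$, introduced in [M1].

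For an abelian Lie group $G$, write $G_d=\{x\in G: dx=0\}$, and let $\mathcal Y(G)$ be the group of $G$-valued cocyclic pairs $(\alpha,\theta)$. We identify $\mathbb Z_d$ with $(\mathbb C/2\pi i\mathbb Z)_d$. Section 2 recalls $\mathcal Y(G)$, the shear-bend coordinates $\mathfrak{sb}:\mathfrak R\to\mathcal Y(\mathbb C/2\pi i\mathbb Z)$, and the lifting obstruction $\mathrm{ob}:\mathfrak X\to\mathbb Z_d$.

Fix a trivalent train track neighborhood of $\lambda$. At each switch, one *large* branch end splits into two *small* ends. Call a branch large, or small, if both of its ends are. Define $\tau:\mathcal Y(G)\to G$ by
$$\tau(\alpha,\theta)=\sum_{b\text{ large}}\alpha^{\rm tot}(b)-\sum_{b\text{ small}}\alpha^{\rm tot}(b)-\sum_{P\text{ plaque of }\lambda}\theta^{\rm tot}(P).\tag{1}$$
Here $\alpha^{\rm tot}(b)$ is the sum of the $d-1$ coordinates of $\alpha$ across the branch $b$. Likewise $\theta^{\rm tot}(P)$ is the sum of the $\binom{d-1}2$ coordinates of $\theta$ on $P$, with its vertices labelled clockwise.

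**Theorem.**

1. For every abelian Lie group $G$ there is an isomorphism $\mathcal Y(G)\cong G^n\times G_d$ whose last coordinate is $\tau$.
2. $\mathfrak R$ is real-analytically diffeomorphic to $\mathbb R^n\times(\mathbb R/2\pi\mathbb Z)^n\times\mathbb Z_d$.
3. $\mathrm{ob}(\rho)=\tau(\mathfrak{sb}(\rho))$ for every $[\rho]\in\mathfrak R$.
4. Each component of $\mathfrak X$ contains exactly one component of $\mathfrak R$.

**Previous results.** Part 2 for $d=2$ is due to Bonahon [B]. Part 1 for $G=\mathbb R$ is due to Bonahon and Dreyer [BD]. The general theorem is due to Maloni, Martone, Mazzoli and Zhang [M2, Theorems A–D], with a different expression for $\tau$. Theirs is the only proof I know of.

For part 1, they choose a maximal tree in the train track and solve the resulting equations by an elimination that depends on the parity of $d$ [M2, §§4–5]. For part 3, they construct a cutting sequence around the tree and normalized bases along it. They then compute all the slithering coefficients of these bases and settle the signs by a parity count [M2, §§7–10].

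**What is new.** The contribution is the proof, together with the uniform formula (1). Parts 1 and 2 follow from a cokernel computation (Lemma 1). For parts 3 and 4 we compute the obstruction face by face on the cell decomposition dual to the train track. Each switch contributes the exponentiated defect of its switch equation. Everything else contributes a constant, which a single Fuchsian representation determines.

The proof needs no maximal tree, cutting sequence, normalization of bases or distinction of parity. It uses nothing proved in [M2], and the four background results quoted in §2 are also taken as known there. Section 6 checks that $\tau$ is exactly the torsion map of [M2].

## 2. Background

### Flags

Let $A,B,C$ be complete flags in $\mathbb C^d$. Choose bases $(\mathbf a_j),(\mathbf b_j),(\mathbf c_j)$ whose initial segments span their subspaces $A^j,B^j,C^j$. For nonnegative integers with $p+q+r=d$, put
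$$\Delta_{p,q,r}=\det(\mathbf a_1,\dots,\mathbf a_p,\mathbf b_1,\dots,\mathbf b_q,\mathbf c_1,\dots,\mathbf c_r).$$
The triple is *generic* if all these determinants are nonzero. The triple and double ratios of Fock and Goncharov [FG] are
$$T_{pqr}(A,B,C)=\frac{\Delta_{p+1,q,r-1}}{\Delta_{p-1,q,r+1}}\cdot\frac{\Delta_{p,q-1,r+1}}{\Delta_{p+1,q-1,r}}\cdot\frac{\Delta_{p-1,q+1,r}}{\Delta_{p,q+1,r-1}}\qquad(p,q,r\ge1),$$
$$D_j(A,B,C,C')=-\frac{\Delta_{j,d-j-1,1}}{\Delta'_{j,d-j-1,1}}\cdot\frac{\Delta'_{j-1,d-j,1}}{\Delta_{j-1,d-j,1}}\qquad(1\le j\le d-1),$$
where $\Delta'$ refers to a second generic triple $(A,B,C')$. One has $T_{pqr}(A,B,C)=T_{qrp}(B,C,A)$.

### Pleated surfaces

*Plaques* are the ideal triangles complementary to $\lambda$ or to its lift $\tilde\lambda\subset\tilde S$. We always label the vertices $(x_1,x_2,x_3)$ of a plaque clockwise. For $z=(z_1,\dots,z_{d-1})$, write $\bar z=(z_{d-1},\dots,z_1)$.

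An element of $\mathcal Y(G)$ is a pair of $\Gamma$-invariant functions. The first assigns $\alpha(P,P')\in G^{d-1}$ to distinct plaques of $\tilde\lambda$. The second assigns $\theta_{pqr}(x_1,x_2,x_3)\in G$ to a labelled plaque and positive integers with $p+q+r=d$. They satisfy
$$\alpha(P',P)=\overline{\alpha(P,P')},\qquad \theta_{pqr}(x_1,x_2,x_3)=\theta_{qrp}(x_2,x_3,x_1).$$
In addition, whenever $P'$ and $P''$ lie beyond the sides $x_1x_2$ and $x_2x_3$ of $P$ respectively,
$$\alpha_j(P',P'')=\alpha_j(P',P)+\sum_{p+r=d-j}\theta_{pjr}(x_1,x_2,x_3)+\alpha_j(P,P'').$$
(In [M1, M2], $\theta$ is extended to counterclockwise labellings by antisymmetry.)

A $d$-pleated surface $\rho$ has an equivariant limit map $\xi$ from endpoints of leaves of $\tilde\lambda$ to flags, which sends the vertices of each plaque to a generic triple. The rest of the definition enters only through the following two results. Numbering for [M1] is as cited in [M2].

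**(Q1) Slithering** [M1, Theorem 6.2]. There are canonical matrices $\Sigma(\ell,\ell')\in\mathrm{SL}_d(\mathbb C)$, indexed by pairs of leaves of $\tilde\lambda$, with these properties:

- $\Sigma(\gamma\ell,\gamma\ell')=\rho(\gamma)\Sigma(\ell,\ell')\rho(\gamma)^{-1}$ for $\gamma\in\Gamma$.
- $\Sigma(\ell,\ell)=I$ and $\Sigma(\ell',\ell)=\Sigma(\ell,\ell')^{-1}$. If $\ell'$ separates $\ell$ from $\ell''$, then $\Sigma(\ell,\ell')\Sigma(\ell',\ell'')=\Sigma(\ell,\ell'')$.
- If $\ell,\ell'$ are oriented in parallel, $\Sigma(\ell,\ell')$ sends the flags at the ends of $\ell'$ to those at the corresponding ends of $\ell$. It is unipotent if $\ell$ and $\ell'$ share an endpoint.

Define $\mathfrak{sb}(\rho)=(\alpha,\theta)$ by
$$e^{\theta_{pqr}(x_1,x_2,x_3)}=T_{pqr}(\xi x_1,\xi x_2,\xi x_3),\qquad e^{\alpha_j(P,P')}=D_j\big(\xi x_1,\xi x_2,\xi x_3,\Sigma(\ell,\ell')\,\xi x_3'\big).$$
In the second formula, $P$ and $P'$ are labelled so that their sides $\ell=x_1x_2$ and $\ell'=x_1'x_2'$ face each other.

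**(Q2) Coordinates** [M1, Theorem A]. The map $\mathfrak{sb}$ is a biholomorphism from $\mathfrak R$ onto
$$\mathcal C+i\,\mathcal Y(\mathbb R/2\pi\mathbb Z)\subset\mathcal Y(\mathbb C/2\pi i\mathbb Z),$$
where $\mathcal C\subset\mathcal Y(\mathbb R)$ is an open convex polyhedral cone. The Hitchin component lies in $\mathfrak R$ and maps onto $\mathcal C$.

### The train track and its dual cells

We use the standard structure of a trivalent train track neighborhood $N$ of $\lambda$; see [BD, §4.2]. It is connected and has $18g-18$ rectangular branches, foliated by ties, and $12g-12$ switches. Its complement consists of $4g-4$ hexagons, one in each plaque. Three sides of a hexagon are *horizontal* and run parallel to the sides of the plaque. The other three are *cusps*. Each cusp faces an ideal vertex of the plaque and separates the two small ends at a switch.

Cut $S$ along $\partial N$ and along the middle tie of each branch, and collapse each horizontal side of each hexagon to a point. This gives a cell decomposition $X$ of $S$.

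- A vertex $v$ of the lift $\tilde X$ is a plaque $P_v$ together with one of its sides $\ell_v$.
- The edges are the *ties*, one per branch, and the *cusps*, one per switch.
- The faces are a triangle for each plaque and a quadrilateral for each switch.

Orient each cusp clockwise around its triangle, so that the cusp facing $x_2$ runs from the side $x_1x_2$ to the side $x_2x_3$. At a switch $s$ with cusp $c$, orient the tie $e_0$ at the large end and the ties $e_1,e_2$ at the small ends parallel to $c$:

```
              e0
    v0 ---------------> v3
      \                ^
    e1 \      s       / e2
        v            /
        v1 -------> v2
              c
          (triangle)
```

The counterclockwise boundary of the quadrilateral is $e_1\,c\,e_2\,\bar e_0$, where a bar reverses an edge. In $\tilde S$, the leaves $\ell_{v_0},\ell_{v_1},\ell_{v_2},\ell_{v_3}$ cross the switch in this order; consecutive ones may coincide.

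A *$G$-weight* $y$ consists of a vector $y(e)\in G^{d-1}$ for each oriented tie, with $y(\bar e)=\overline{y(e)}$, and an invariant function $\theta$ obeying the rotation rule above. For the cusp $c$ facing $x_2$, and for a switch $s$, put
$$y(c)_j=\sum_{p+r=d-j}\theta_{pjr}(x_1,x_2,x_3),\qquad \partial y(s)=y(e_1)+y(c)+y(e_2)-y(e_0).$$
A cocyclic pair gives a weight by setting $y(e)=\alpha(P_v,P_w)$ when the tie $e$ lifts to an edge from $v$ to $w$.

**(Q3) Switch equations** [M1, Proposition 4.14]. This identifies $\mathcal Y(G)$ with the Lie group of $G$-weights satisfying $\partial y=0$.

In [M1] this is phrased using the group $H_1(N^o,\partial_vN^o;G^{d-1})$ of the orientation cover $N^o$, relative to its cusps. That group is a direct sum of copies of $G^{d-1}$, one for each oriented tie. In these coordinates, the two conditions imposed there read $y(\bar e)=\overline{y(e)}$ and $\partial y=0$. For $G=\mathbb R$, see also [BD] and [BSZ, §1.3].

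### The obstruction

Let $\rho:\Gamma\to\mathrm{PGL}_d(\mathbb C)$ be any representation. Choose a $\rho$-equivariant map $f$ from the vertices of $\tilde X$ to $\mathrm{PGL}_d(\mathbb C)$. If an oriented edge $e$ of $X$ lifts to $vw$, then $f(v)^{-1}f(w)$ depends only on $e$. Choose lifts $L_e\in\mathrm{SL}_d(\mathbb C)$ of these elements with $L_{\bar e}=L_e^{-1}$. The product of the $L_e$ counterclockwise around a face $\phi$ is a scalar $\zeta_\phi$, and
$$e^{\mathrm{ob}(\rho)}=\prod_\phi\zeta_\phi .$$
This is the usual obstruction class in $H^2(S;\mathbb Z_d)$, evaluated on $[S]$. It is independent of all choices, including the cell decomposition, and it vanishes exactly when $\rho$ lifts to $\mathrm{SL}_d(\mathbb C)$.

**(Q4) Li's theorem** [L]. The map $\mathrm{ob}$ induces a bijection from the components of $\mathfrak X$ to $\mathbb Z_d$.

## 3. The cokernel: proof of parts 1 and 2

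Let $C_1$ be the free abelian group of $\mathbb Z$-weights. Let $C_0$ be free on symbols $[s,j]$, with $s$ a switch and $1\le j\le d-1$. Then $\partial$ is a homomorphism $C_1\to C_0$, and (Q3) says that $\mathcal Y(G)=\ker(\partial\otimes G)$. Moreover,
$$\operatorname{rk}C_1-\operatorname{rk}C_0=(d-1)(6g-6)+\tbinom{d-1}2(4g-4)=n.$$

A quadrilateral lies to the left of $e_1,e_2$ and to the right of $e_0$. So the two ends of a branch give its tie the same orientation exactly when one end is small and the other is large. The images under $\partial$ of the standard basis vectors of $C_1$ are therefore as follows, where $s=s'$ is allowed.

| Basis vector belongs to | Image under $\partial$ |
|---|---|
| a branch small at $s$ and large at $s'$ | $[s,j]-[s',j]$ |
| a small branch joining $s,s'$ | $[s,j]+[s',d-j]$ |
| a large branch joining $s,s'$ | $-[s,j]-[s',d-j]$ |
| a plaque with cusps at $s_1,s_2,s_3$ | $[s_1,p]+[s_2,q]+[s_3,r]$, where $p+q+r=d$ |

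Define $\kappa:C_0\to\mathbb Z$ by $\kappa[s,j]=j$. Its values on the four rows are $0,d,-d,d$. Regarding (1) as a linear form on $C_1$, we obtain
$$\kappa\circ\partial=-d\,\tau.\tag{2}$$

**Lemma 1.** $\partial C_1=\kappa^{-1}(d\mathbb Z)$.

*Proof.* Let $Q=C_0/\partial C_1$. By (2), $\kappa$ induces a surjection $Q\to\mathbb Z/d$. It suffices to show that $Q$ has at most $d$ elements.

Put $\omega^s=([s,1],\dots,[s,d-1])\in Q^{d-1}$. Along a branch from $s$ to $s'$, the table gives $\omega^{s'}=\omega^s$ if the two tie orientations agree, and $\omega^{s'}=-\overline{\omega^s}$ if they disagree.

Some closed path of branches contains an odd number of disagreements. Otherwise all ties of $N$ could be oriented coherently. They would then point alternately into and out of a hexagon along its three horizontal sides, which is impossible.

Since $N$ is connected, all $\omega^s$ thus equal one vector $\omega$, and $\omega=-\bar\omega$. Together with the last row of the table, this gives
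$$\omega_j+\omega_{d-j}=0,\qquad \omega_p+\omega_q+\omega_r=0\quad(p+q+r=d).$$
Taking $(p,q,r)=(1,j,d-1-j)$ yields $\omega_{j+1}=\omega_1+\omega_j$ for $1\le j\le d-2$. Hence $\omega_j=j\omega_1$ and $d\omega_1=\omega_1+\omega_{d-1}=0$. So $Q$ is cyclic of order dividing $d$. ∎

*Proof of part 1.* Write $C_0=K\oplus\mathbb Z$, where $K=\ker\kappa$ and $\kappa$ is the second coordinate. By Lemma 1, $\partial C_1=K\oplus d\mathbb Z$. This group is free, so the surjection $C_1\to\partial C_1$ splits, and its kernel has rank $n$. Thus there are coordinates
$$C_1=\mathbb Z^n\oplus K\oplus\mathbb Z,\qquad \partial(a,k,m)=(k,-dm).$$
By (2), the coordinate $m$ is $\tau$. After tensoring with $G$, the kernel of $\partial$ is $G^n\times0\times G_d$. ∎

*Proof of part 2.* By (Q2) and part 1,
$$\mathfrak R\cong\mathcal C\times(\mathbb R/2\pi\mathbb Z)^n\times\mathbb Z_d,\tag{3}$$
with last coordinate $\tau\circ\mathfrak{sb}$. Here $\mathcal C\subset\mathbb R^n$ is nonempty and is defined by finitely many linear inequalities $l_k>0$.

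The gradient of $\varphi(x)=|x|^2-\sum_k\log l_k(x)$ is a real-analytic diffeomorphism $\mathcal C\to\mathbb R^n$. Indeed, the Hessian is positive definite. For each $a\in\mathbb R^n$, the function $\varphi(x)-\langle a,x\rangle$ tends to $+\infty$ at the boundary and at infinity, so it has exactly one critical point. ∎

## 4. Two changes of frame

For $z\in\mathbb C^{d-1}$, let
$$H(z)=\operatorname{diag}(e^{h_1},\dots,e^{h_d}),\qquad\text{where } h_j-h_{j+1}=z_j\text{ and }\textstyle\sum_j h_j=0.$$
This is a homomorphism $\mathbb C^{d-1}\to\mathrm{SL}_d(\mathbb C)$. Since $h_d=-\frac1d\sum_j jz_j$,
$$H(z)=\exp\Big(-\frac1d\sum_j jz_j\Big)I\qquad\text{for }z\in(2\pi i\mathbb Z)^{d-1}.\tag{4}$$
Let $W$ be the permutation matrix reversing the standard basis. Put $E=\operatorname{diag}(1,-1,1,\dots)$ and $J=EW$. Then $\det J=1$, $J^2=(-1)^{d-1}I$, and $JH(z)J^{-1}=H(-\bar z)$. Therefore
$$(H(z)J)^{-1}=(-1)^{d-1}H(\bar z)J.\tag{5}$$

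For a generic triple, decompose $\mathbf c_1$ along the lines $A^j\cap B^{d+1-j}$, for $j=1,\dots,d$. The components form a basis. Let $\mathrm{fr}(A,B,C)\in\mathrm{PGL}_d(\mathbb C)$ be the class of the matrix with these columns. The map $\mathrm{fr}$ is continuous and $\mathrm{PGL}_d(\mathbb C)$-equivariant, and $\mathrm{fr}(B,A,C)=\mathrm{fr}(A,B,C)W$.

The next lemma is a matrix form of standard identities for double and quadruple ratios [BD, §§1.3–1.4]. Attaching such matrices to the edges of a graph goes back to [FG, §9].

**Lemma 2.** Let $(A,B,C)$ and $(A,B,C')$ be generic. The following hold in $\mathrm{PGL}_d(\mathbb C)$.

(a) If $e^{z_j}=D_j(A,B,C,C')$ for all $j$, then
$$\mathrm{fr}(B,A,C')=\mathrm{fr}(A,B,C)\,H(z)J.$$

(b) Let $u$ be the unique unipotent matrix fixing $B$ and sending $C$ to $A$. If $e^{z_j}=\prod_{p+r=d-j}T_{pjr}(A,B,C)$ for all $j$, then
$$u\,\mathrm{fr}(B,C,A)=\mathrm{fr}(A,B,C)\,J^{-1}H(z).$$

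*Proof.* Note that $\operatorname{diag}(t_1,\dots,t_d)$ is proportional to $H(z)E=EH(z)$ exactly when $e^{z_j}=-t_j/t_{j+1}$ for all $j$.

(a) Write $\mathrm{fr}(A,B,C')=\mathrm{fr}(A,B,C)\operatorname{diag}(t)$. The definition of the double ratio gives $D_j=-t_j/t_{j+1}$. Now multiply on the right by $W$.

(b) Modulo $B^{j-1}$, the $j$-th columns of $\mathrm{fr}(B,A,C)$ and $\mathrm{fr}(B,C,A)$ are multiples $\mu_j\mathbf b_j$ and $\nu_j\mathbf b_j$. With $m=d-j$, these coefficients are determined by
$$\mathbf c_1\equiv\mu_j\mathbf b_j \pmod{A^m+B^{j-1}},\qquad \mathbf a_1\equiv\nu_j\mathbf b_j\pmod{B^{j-1}+C^m}.$$
Hence
$$\mu_j=\frac{\Delta_{m,j-1,1}}{\Delta_{m,j,0}},\qquad \nu_j=(-1)^{j-1}\frac{\Delta_{1,j-1,m}}{\Delta_{0,j,m}}.$$
The matrix $u$ sends $B^j\cap C^{m+1}$ to $B^j\cap A^{m+1}$ and acts trivially on $B^j/B^{j-1}$. So
$$u\,\mathrm{fr}(B,C,A)=\mathrm{fr}(B,A,C)\operatorname{diag}(t)=\mathrm{fr}(A,B,C)\,W\operatorname{diag}(t),\qquad t_j=\nu_j/\mu_j.$$
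Each of the three factors in the triple ratio telescopes over $p=1,\dots,m-1$:
$$\prod_{p+r=m}T_{pjr}=\frac{\Delta_{m,j,0}\,\Delta_{m-1,j,1}}{\Delta_{0,j,m}\,\Delta_{1,j,m-1}}\cdot\frac{\Delta_{1,j-1,m}}{\Delta_{m,j-1,1}}\cdot\frac{\Delta_{0,j+1,m-1}}{\Delta_{m-1,j+1,0}}=-\frac{t_j}{t_{j+1}}.$$
Since $WE=J^{-1}$, the claim follows. ∎

## 5. The obstruction: proof of parts 3 and 4

Let $\rho$ be a $d$-pleated surface and put $y=\mathfrak{sb}(\rho)$. Lift its coordinates from $\mathbb C/2\pi i\mathbb Z$ to $\mathbb C$ arbitrarily. This gives a $\mathbb C$-weight $\hat y$ with $\partial\hat y(s)\in(2\pi i\mathbb Z)^{d-1}$ at every switch.

**Edges.** Fix an orientation of each tie, independently of $\rho$. Define matrices in $\mathrm{SL}_d(\mathbb C)$ by
$$M_e=H(\hat y(e))J\ \text{ for a tie so oriented},\qquad M_c=J^{-1}H(\hat y(c))\ \text{ for a cusp},$$
and assign the inverse matrices to the reversed edges. By (5), $M_e=\pm H(\hat y(e))J$ for a tie with either orientation, with a sign independent of $\rho$.

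For a vertex $v$ of $\tilde X$, label $P_v$ so that $\ell_v=x_1x_2$. Put
$$f(v)=\mathrm{fr}(\xi x_1,\xi x_2,\xi x_3),\qquad \Sigma_{vw}=\Sigma(\ell_v,\ell_w).$$
The map $f$ is $\rho$-equivariant. By (Q1) and Lemma 2, using (a) for ties and (b) for cusps, every edge $vw$ above an edge $e$ satisfies $\Sigma_{vw}f(w)=f(v)M_e$ in $\mathrm{PGL}_d(\mathbb C)$.

Choose arbitrary lifts $F_v\in\mathrm{SL}_d(\mathbb C)$ of the $f(v)$. Then
$$M_e=\epsilon_{vw}\,F_v^{-1}\Sigma_{vw}F_w$$
for $d$-th roots of unity satisfying $\epsilon_{wv}=\epsilon_{vw}^{-1}$. Set
$$L_e=\epsilon_{vw}\,F_v^{-1}F_w=(F_v^{-1}\Sigma_{vw}^{-1}F_v)\,M_e.$$
The last expression depends only on $e$, because $f$ and $\Sigma$ are equivariant. The middle expression shows that $L_e$ lifts $f(v)^{-1}f(w)$ and that $L_{\bar e}=L_e^{-1}$.

We may therefore compute $\mathrm{ob}(\rho)$ with these $L_e$. The scalar $\zeta_\phi$ is the product of the $\epsilon_{vw}$ around a lift of the face $\phi$. Multiplying the $M_e$ counterclockwise around this lift, starting at a vertex $v_0$, gives
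$$\prod_{\partial\phi}M_e=\zeta_\phi\;F_{v_0}^{-1}\Big(\prod_{\partial\phi}\Sigma_{vw}\Big)F_{v_0}.\tag{6}$$

**Quadrilaterals.** The four leaves at a switch $s$ cross it in order. So (Q1) gives $\Sigma_{v_0v_1}\Sigma_{v_1v_2}\Sigma_{v_2v_3}\Sigma_{v_3v_0}=I$, and (6) becomes
$$\begin{aligned}\zeta_sI&=M_{e_1}M_cM_{e_2}M_{e_0}^{-1}\\&=\pm\,H(\hat y(e_1))J\cdot J^{-1}H(\hat y(c))\cdot H(\hat y(e_2))J\cdot J^{-1}H(-\hat y(e_0))\\&=\pm\,H(\partial\hat y(s)).\end{aligned}$$
By (4) and (2),
$$\prod_s\zeta_s=\pm\exp\Big(-\frac1d\,\kappa(\partial\hat y)\Big)=\pm\,e^{\tau(y)},\tag{7}$$
with a sign independent of $\rho$.

**Triangles.** Let $(A_1,A_2,A_3)$ be the flags at the vertices of a lift of a plaque $P$, and let $c_k$ be the cusp facing $x_k$. Let $u_k$ be the unipotent matrix fixing $A_k$ and sending $A_{k+1}$ to $A_{k-1}$, with indices modulo $3$. The cusps run clockwise, so (6) reads
$$M_{c_1}M_{c_2}M_{c_3}=\zeta_P^{-1}\,F^{-1}u_1u_2u_3F,\tag{8}$$
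where $F$ is any matrix representing $\mathrm{fr}(A_3,A_1,A_2)$.

By Lemma 2(b), equation (8) defines a $d$-th root of unity $\zeta_P$ for *every* generic triple of flags and every choice of logarithms of its triple ratios. Adding $2\pi i$ to the logarithm of $T_{pqr}$ multiplies the left side by $e^{-2\pi i(p+q+r)/d}=1$, by (4). So $\zeta_P$ is a function of the triple alone. It is continuous, since logarithms can locally be chosen continuously.

The generic triples form the complement of a proper analytic subvariety in a connected complex manifold, so they form a connected set. A continuous function from this set to the $d$-th roots of unity is constant. Hence $\zeta_P$ does not depend on $\rho$.

**Conclusion.** Together with (7), this shows that $\mathrm{ob}-\tau\circ\mathfrak{sb}$ takes a single value on all of $\mathfrak R$.

A Fuchsian representation lifts to $\mathrm{SL}_2(\mathbb R)$, since its Euler number is even. Its composition with the irreducible $d$-dimensional representation is thus a Hitchin representation with $\mathrm{ob}=0$. By (Q2) its coordinates lie in $\mathcal Y(\mathbb R)$, where $\tau=0$ by (2). So the single value is $0$, which proves part 3.

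By (3), the components of $\mathfrak R$ are the $d$ nonempty fibers of $\tau\circ\mathfrak{sb}$. By (Q4), the components of $\mathfrak X$ are the $d$ fibers of $\mathrm{ob}$. Part 4 now follows from part 3. ∎

## 6. Recovering the formulas of [M2]

This section is not needed for the Theorem. It identifies $\tau$ with the torsion map of [M2].

Replace $\kappa$ by $\kappa-d\eta$, for any linear form $\eta:C_0\to\mathbb Z$. Then (2) replaces $\tau$ by $\tau+\eta\circ\partial$, which has the same restriction to $\mathcal Y(G)$. Choose signs $\varepsilon_s=\pm1$, and take the form
$$[s,j]\longmapsto\begin{cases}j,& j<d/2,\\ \varepsilon_s\,d/2,& j=d/2,\\ j-d,& j>d/2.\end{cases}$$
Evaluating it on the table in §3 gives, on $\mathcal Y(G)$,
$$\tau(y)=-\sum_P\ \sum_{p,q,r<d/2}\theta_{pqr}(P)\;-\sum_{s:\ \varepsilon_s=1}y(c_s)_{d/2}\;-\sum_b m_b\,y(e_b)_{d/2}.$$
Here $c_s$ is the cusp at $s$, and $e_b$ is the tie of the branch $b$. The integer $m_b$ is a sum over the two ends of $b$: a small end at $s$ contributes $\varepsilon_s/2$, and a large end contributes $-\varepsilon_s/2$.

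For odd $d$ the last two sums are absent, and part 3 becomes [M2, Corollary E].

For even $d$, [M2] uses a maximal tree with oriented ties to label the switches left or right. Take $\varepsilon_s=1$ at the left switches and $\varepsilon_s=-1$ at the right ones. Then $m_b$ equals $1$ on their left unorientable rectangles, $-1$ on their right unorientable rectangles, and $0$ on all others. This is the first even-case formula of [M2, Remark 5.3]. Reversing all the signs $\varepsilon_s$ gives the second.
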